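\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dimH}{dim_{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks[3]

\title[Simultaneous approximation by $\lambda$-expansions]{On simultaneous approximation by $\boldsymbol{\lambda}$-expansions along curves of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

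\begin{document}

\begin{abstract}
We consider points of $\R^d$ which are well approximated by sums $\sum_{k=1}^n A^{k-1}v_{\omega_k}$, where the matrix $A$ and the $m$ digits $v_i$ depend analytically on one real parameter. Examples are simultaneous expansions in $d$ bases, expansions in a complex base, and fat Sierpi\'nski gaskets. Under non-degeneracy and irreducibility assumptions we find, for almost every parameter, the entropy of these sums at every exponentially small scale. When $m|\det A|>1$ it follows that $m^{n-o(n)}$ of the sums are separated at their mean spacing $m^{-n/d}$, and we obtain a Jarn\'ik theorem with large intersections for all exponents. A single parameter suffices in every dimension, although the transversality method requires $d$ of them.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Jarn\'ik \cite{jarnik} says that for $\alpha\geq1$, the points of $\R^d$ lying within $q^{-\alpha(d+1)/d}$ of infinitely many rational points $p/q$ form a set of Hausdorff dimension $d/\alpha$. This set also belongs to Falconer's class $\G^{d/\alpha}$ of sets with large intersections \cite{falconer}. Behind both statements is the fact that rational points are spread out all the way down to their mean spacing.

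Persson and Reeve \cite{pr1} asked the same questions for the sums $\sum_{k=1}^n\omega_k\lambda^k$ with $\omega_k\in\{0,1\}$. They proved that for almost every $\lambda\in(\frac12,\frac23)$, the numbers which are $2^{-\alpha n}$-close to such a sum for infinitely many $n$ form a set with large intersections of dimension $1/\alpha$, and that this fails for a dense set of $\lambda$. In \cite{pr2} they extended the typical result to $(\frac12,1)$. Baker \cite{baker1,baker2} proved theorems of Khintchine type. His results for typical systems in $\R^d$ concern $m$ affine maps of norm less than $\frac12$ whose $md$ translation coordinates vary freely.

These results on typical parameters come from the transversality method, which Solomyak \cite{solomyak} used for Bernoulli convolutions. In $\R^d$ the method requires that two given expansions are $\delta$-close only on a set of parameters of measure $O(\delta^d)$. Many natural families, however, have just one parameter. One may expand two numbers with the same digits in the bases $\lambda$ and $\lambda^2$, move a complex base along a circle, or vary the contraction ratio of a Sierpi\'nski gasket. Two expansions which agree at some parameter are then $\delta$-close on an interval of length at least $c\delta$. So transversality is false as soon as $d\geq2$. There is a similar passage from independent to dependent quantities in Diophantine approximation on manifolds \cite{km}.

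The dimension theory of overlapping systems no longer depends on transversality, thanks to Hochman \cite{hochman1,hochman2} and to the recent work on the exact overlaps conjecture \cite{kk2,openai,rapaport}. That theory describes the level $n$ sums at the scale $\lambda^n$ of a cylinder. In the supercritical case a cylinder contains exponentially many sums on average, and the Diophantine problem depends on their arrangement at the exponentially smaller scale of the mean spacing.

We shall determine the entropy of the level $n$ sums at all exponential scales, for almost every point of an analytic curve of parameters, in any dimension. It is always as large as the obvious coverings allow. From this we deduce the analogue of the theorem of Persson and Reeve. To our knowledge, apart from examples which reduce to products, this was not known for a supercritical family with fewer parameters than dimensions.

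Our entropy formula can be viewed as a restricted projection theorem. For real-valued functions it is close in spirit to the theorems of K\"aenm\"aki, Orponen and Venieri \cite{kov}, Gan, Guo and Wang \cite{ggw} and Zahl \cite{zahl}. For vector-valued functions one meets an obstacle familiar from the Kakeya problem, namely that the values might spread only along a proper subspace. We remove it using the independence of the digits. The proof uses neither decoupling nor an inverse theorem. Its main tools are the formulas for the derivatives of mutual information under Gaussian noise \cite{pv,pp}, and Marton's coupling \cite{marton}. Conditional variances under smoothing were applied to self-similar measures by Kittle and Kogler \cite{kk1}, and submodularity was applied to projections by B\'enard and He \cite{bh}. Lemma \ref{lem:product} resembles the product structure of Einsiedler and Katok \cite{ek}.

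\section{Notation and Statement of Results}

We use the following description of Falconer's classes \cite{falconer,bugeaud}. Write $|Q|$ for the side of a cube $Q$, and $\mathcal M^\beta_\infty(E)$ for the infimum of $\sum_i|Q_i|^\beta$ over covers of $E$ by dyadic cubes. A $G_\delta$ set $E\subseteq\R^d$ belongs to $\G^\sigma$ if for each $0<\beta<\sigma$ there is $c>0$ such that
\begin{equation}\label{eq:falconer}
\mathcal M^\beta_\infty(E\cap Q)\geq c|Q|^\beta\quad\text{for all dyadic cubes }Q.
\end{equation}
This class is closed under countable intersections and similarities, and its members have dimension at least $\sigma$ in every non-empty open set.

\begin{defn}
For a compact set $K\subset\R^d$, the class $\G^\sigma(K)$ consists of the sets $E\subseteq K$ with $E\cup(\R^d\setminus K)\in\G^\sigma$.
\end{defn}

Fix an open interval $J$, an alphabet $\D=\{0,\dots,m-1\}$ with $m\geq2$, and an orthogonal decomposition $\R^d=E_1\oplus\dots\oplus E_r$. Let $d_j=\dim E_j$, and let $\pi_j$ be the projection onto $E_j$. A \emph{family} consists of a matrix $A(s)$ and digits $v_0=0,v_1(s),\dots,v_{m-1}(s)\in\R^d$, all real analytic in $s\in J$, such that $A(s)$ acts on $E_j$ as $\lambda_j(s)O_j(s)$, with $0<\lambda_j(s)<1$ and $O_j(s)$ orthogonal. We put $\ell_j=-\log\lambda_j$. For a finite or infinite word $\omega$ let
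\[
X_\omega(s)=\sum_{k\geq1}A(s)^{k-1}v_{\omega_k}(s).
\]
The set of level $n$ sums is $F_{s,n}=\{X_\omega(s):\omega\in\D^n\}$. It lies in the attractor $K_s=\{X_\omega(s):\omega\in\D^\N\}$. We shall study the sets
\[
W_s(\alpha)=\bigcap_{N\in\N}\bigcup_{n\geq N}\bigcup_{y\in F_{s,n}}\{\,x\in\R^d:|x-y|<m^{-\alpha n/d}\,\}\subseteq K_s .
\]
A \emph{symmetry} at $s$ is an orthogonal map which preserves each $E_j$, commutes with $A(s)$, and takes the set of digits to a translate of itself.

\begin{defn}
A family is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] For each $j$ and all distinct $\omega,\kappa\in\D^\N$, the function $\pi_j(X_\omega-X_\kappa)$ does not vanish identically on $J$.
\item[(A2)] No two of the functions $\lambda_1,\dots,\lambda_r$ are identical.
\item[(A3)] For almost every $s$ and each $j$, no proper non-zero subspace of $E_j$ is invariant under $O_j(s)$ and all symmetries at $s$.
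\end{itemize}
\end{defn}

Condition (A1) is Hochman's non-degeneracy condition \cite{hochman1}, imposed on each $E_j$.

\begin{theorem}\label{thm:main}
Consider an admissible family. For almost every $s\in J$ with $m|\det A(s)|>1$, and all $\alpha\geq1$, the following hold.
\begin{enumerate}
\item $F_{s,n}$ contains an $m^{-n/d}$-separated set of $m^{n-o(n)}$ points.
\item $\dimH W_s(\alpha)\leq d/\alpha$.
\item $W_s(\alpha)\in\G^{d/\alpha}(K_s)$. In particular $\dimH W_s(\alpha)=d/\alpha$ if $K_s$ has non-empty interior.
\item If $A(s)$ is a similarity, then $\dimH W_s(\alpha)=d/\alpha$, whether or not $K_s$ has interior points.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
The following families are admissible.
\begin{enumerate}
\item The sums $\sum_k\omega_k(\lambda_1(s)^{k-1},\dots,\lambda_d(s)^{k-1})$ with $\omega_k\in\{0,1\}$, where the $\lambda_j\colon J\to(0,1)$ are distinct non-constant analytic functions.
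\item The sums $\sum_kv_{\omega_k}z(s)^{k-1}$ with fixed distinct digits in $\mathbb C$, where $z$ is a non-constant analytic curve in $0<|z|<1$ which is not contained in $\R$.
\item The sums $\sum_kv_{\omega_k}\lambda^{k-1}$ with $s=\lambda\in(0,1)$, where the digits are the vertices of a regular simplex, or of any regular polytope, in $\R^d$.
\end{enumerate}
We have $\dimH W_s(\alpha)=d/\alpha$ for all $\alpha\geq1$, for almost every $s$ such that, respectively, $\prod_j\lambda_j(s)>2^{-1/d}$, $|z(s)|>m^{-1/2}$, or $\lambda>m^{-1/d}$.
\end{corollary}

\begin{proof}
A non-zero power series has isolated zeros, which gives (A1). Conditions (A2) and (A3) are immediate. In the first case $K_s$ has interior points by a theorem of Hare and Sidorov \cite{hs}, which says that this holds for two digits $0,v$ whenever $v$ is cyclic for $A$ and $|\det A|\geq2^{-1/d}$.
\end{proof}

Theorem \ref{thm:main} comes from a more precise statement, which does not require $m|\det A|>1$. Given $t\in[0,\infty)^r$, divide each $E_j$ into cubes of side $e^{-nt_j}$, and call the products of these cubes \emph{cells}. Let $H_n(s,t)$ be the Shannon entropy of the cell containing $X_\omega(s)$, where $\omega$ is uniform on $\D^n$. Put $V(t)=\sum_jd_jt_j$ and
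\[
\Lambda_s(t)=\min\Bigl\{\log m,\ \min_{0\leq u\leq1}\Bigl(u\log m+\sum_jd_j\bigl(t_j-u\ell_j(s)\bigr)^+\Bigr)\Bigr\}.
\]
If $m|\det A(s)|\geq1$, then $\log m\geq\sum_jd_j\ell_j$, and so $\Lambda_s(t)=\min\{\log m,V(t)\}$.

\begin{theorem}\label{thm:entropy}
Consider an admissible family. For almost every $s\in J$,
\[
\lim_{n\to\infty}\frac1nH_n(s,t)=\Lambda_s(t)\quad\text{for all }t\in[0,\infty)^r.
\]
\end{theorem}

\begin{remark}
None of the three conditions can simply be dropped. Theorem \ref{thm:main}~(1) fails in the plane whenever some projection of $F_{s,n}$ has exponentially fewer than $m^{n/2}$ points. For (A1), take the first family of Corollary \ref{cor:examples} with $1/\lambda_1$ constantly equal to the Pisot number $1.3247\ldots$; the first coordinate then takes $O(\lambda_1^{-n})$ values \cite{garsia}. For (A2), take $\lambda_1=\lambda_2$. For (A3), take $A=\lambda\,\Id$ and the digits $\{0,1\}\times\{0,1,2\}$. We do not obtain a bound on the dimension of the exceptional set of parameters, or a theorem of Khintchine type.
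\end{remark}

Section \ref{sec:local} contains a local statement about sums of independent functions. We use it in Section \ref{sec:entropy} to prove Theorem \ref{thm:entropy}, and we deduce Theorem \ref{thm:main} in Section \ref{sec:dioph}. The symbol $\avg$ denotes a normalised Lebesgue integral, and $\one$ is a vector of ones. Matrices carry the Hilbert--Schmidt norm, and symmetric matrices are ordered as quadratic forms. The positive constants $C$ and $c$ may change from line to line, but do not depend on $n$, which is always large.

\section{Gaussian noise and a local dichotomy}\label{sec:local}

We write $I(\cdot\,;\cdot)$ for mutual information. Let $u$ be a random vector with finitely many values, $N$ an independent standard Gaussian vector, and $M(\tau)$ a smooth family of matrices. Put $G=M^TM$, $\Sigma=\Cov(u\mid Mu+N)$ and $\iota(\tau)=I(u;M(\tau)u+N)$. The formulas of Palomar and Verd\'u \cite{pv} and of Payar\'o and Palomar \cite[Theorem 2]{pp} give
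\begin{equation}\label{eq:immse}
\iota'=\tfrac12\E\tr(G'\Sigma),\qquad
\iota''=\tfrac12\E\tr(G''\Sigma)-\tfrac12\E\tr(G'\Sigma G'\Sigma).
\end{equation}

Now let $\omega$ be a random variable with finitely many values. Let $U=(U_p)_{p\in\PP}$ be a function of $\omega$, consisting of finitely many blocks $U_p$ of dimension at most $d$. Given a \emph{profile} $b\in\R^\PP$, we put
\[
u_p=e^{b_p}U_p,\qquad Y_p=u_p+N_p,
\]
with independent standard Gaussian vectors $N_p$. Thus $Y_p$ is an observation of $U_p$ at scale $e^{-b_p}$. With $Y=(Y_p)_{p\in\PP}$, we define
\[
h(b)=I(\omega;Y),\qquad\Sigma_{pq}=\Cov(u_p,u_q\mid Y),\qquad\Gamma_p(b)=\E\Sigma_{pp}.
\]
Informally, $\Gamma_p\approx\Id$ means that $U_p$ is evenly spread at its scale, given the other blocks, while $\Gamma_p\approx0$ means that it is determined.

Given any information which includes $Y_p$, the conditional covariances of $u_p$ and $N_p$ agree. So these conditional covariances have all their moments bounded by constants, and $0\leq\Gamma_p\leq\Id$. Write $\partial_p$ for the derivative in $b_p$. By \eqref{eq:immse},
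\begin{equation}\label{eq:derivatives}
\partial_ph=\tr\Gamma_p,\qquad\mu_{pq}:=-\partial_p\partial_qh=2\E\|\Sigma_{pq}\|^2\geq0\quad(p\neq q).
\end{equation}
Further conditioning decreases an expected covariance. Therefore $\Gamma_p$ decreases when a new block is observed, and when $b_q$ increases for some $q\neq p$. We refer to this as \emph{monotonicity}. Finally, two independent observations of $U_p$ with exponents $b_p$ and $b_p'$ are equivalent to one with exponent $\frac12\log(e^{2b_p}+e^{2b_p'})$. By \eqref{eq:derivatives}, the information about $\omega$ which the second one adds is at most
\begin{equation}\label{eq:secondlook}
d\,(|b_p-b_p'|+1).
\end{equation}

Our first lemma says that a small amount of information changes the conditional covariance at few scales.

\begin{lemma}\label{lem:stable}
Suppose that $(\omega,Z,Z')$ is independent of $N_p$ and does not depend on $b_p$. If $b_p$ ranges over an interval of length $L$, then
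\[
\avg_{b_p}\bigl\|\Cov(u_p\mid Y_p,Z)-\Cov(u_p\mid Y_p,Z,Z')\bigr\|_{L^2}\leq C\Bigl(\frac{I(\omega;Z'\mid Z)}{L}\Bigr)^{c},
\]
where $C$ and $c$ depend only on $d$.
\end{lemma}

\begin{proof}
Let $Y_p^*=u_p+N^*$ be a further independent observation. Put $\delta=I(Y_p^*;Z'\mid Y_p,Z)$ and $\psi(b_p)=I(\omega;Z'\mid Y_p,Z)$. By the chain rule,
\[
\delta=\psi(b_p)-\psi(b_p+\tfrac12\log2),\qquad0\leq\psi\leq I(\omega;Z'\mid Z).
\]
Hence $\avg\delta\leq I(\omega;Z'\mid Z)/L$.

The vector $R=Y_p^*-Y_p$ is Gaussian with covariance $2\,\Id$. Let $\nu$ and $\nu'$ be its conditional laws given $(Y_p,Z)$ and $(Y_p,Z,Z')$. Their covariances are the two covariances in the statement, plus $\Id$. By Pinsker's inequality the total mass of $|\nu-\nu'|$ has expectation at most $\sqrt{2\delta}$. So for a monomial $f$ of degree at most two, the Cauchy--Schwarz inequality gives
\[
\E\Bigl|\int f\,d(\nu-\nu')\Bigr|\leq\bigl(2\E f(R)^2\bigr)^{1/2}(2\delta)^{1/4}.
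\]
All moments of $\int f\,d\nu$ and $\int f\,d\nu'$ are bounded. By H\"older's inequality the two covariances therefore differ by at most $C\delta^c$ in $L^2$, for some $c\in(0,1)$. Now average and use Jensen's inequality.
\end{proof}

From now on $\omega$ is uniform on $\D^n$, and $U$ is a sum of $n$ terms, the $k$-th of which depends only on $\omega_k$. For such a sum, the local covariance at most scales is nearly uncorrelated with any given function of the digits.

\begin{lemma}\label{lem:decorrelation}
Let $\xi$ be a real function of $\omega$ with $\E\xi^2\leq1$. Let $b_p$ range over an interval of length at least $n^{2/3}$, with the other coordinates of $b$ fixed. Then
\[
\avg_{b_p}\bigl\|\E\bigl[\xi\,(\Sigma_{pp}-\Gamma_p)\bigr]\bigr\|\leq Cn^{-c}.
\]
\end{lemma}

\begin{proof}
First let $\xi$ be the indicator of a set $B\subseteq\D^n$. If $\mathbb P(B)\leq1/n$, the Cauchy--Schwarz inequality suffices. Otherwise let $\omega'$ be uniform on $B$, and define $Y'$ and $\Gamma_p'$ with $\omega'$ in place of $\omega$. Lemma \ref{lem:stable}, with $Z=(Y_q)_{q\neq p}$ and $Z'=\xi$, gives
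\[
\avg\bigl\|\E[\xi\Sigma_{pp}]-\mathbb P(B)\Gamma_p'\bigr\|\leq Cn^{-c}.
\]
So we must compare $\Gamma_p'$ with $\Gamma_p$.

Marton's inequality \cite{marton} says that a law on $\D^n$ with relative entropy $D$ with respect to a product measure can be coupled to that measure with expected Hamming distance at most $\sqrt{nD/2}$. We couple $\omega$ and $\omega'$ in this way, with $D\leq\log n$, and use the same noise in $Y$ and $Y'$. Let $\Delta_k=(\omega_k,\omega_k')$ if these digits differ, and let $\Delta_k$ be a blank symbol otherwise. By subadditivity and concavity, $\Delta=(\Delta_k)_{k\leq n}$ has entropy $H(\Delta)\leq C\sqrt n(\log n)^{3/2}$.

Since $U$ is a sum, $Y-Y'$ is a function of $\Delta$. Hence
\[
\E\Cov(N_p\mid Y,\Delta)=\E\Cov(N_p\mid Y',\Delta)=:\Gamma^\Delta_p.
\]
The matrix $\Gamma_p-\Gamma_p^\Delta$ is non-negative, and by \eqref{eq:derivatives} its trace is
\[
\partial_p\bigl(I(\omega;Y)-I(\omega;Y\mid\Delta)\bigr)=\partial_pI(\Delta;Y).
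\]
The integral of this trace over $b_p$ is at most $H(\Delta)$. The same holds for $\Gamma_p'-\Gamma_p^\Delta$. Thus $\avg\|\Gamma_p-\Gamma_p'\|\leq2H(\Delta)n^{-2/3}$, which proves the lemma for indicators.

In general we may assume that $\xi\geq0$. Write $\xi=\int_0^R1_{\{\xi>y\}}\,dy+(\xi-R)^+$. The last term has $L^{3/2}$ norm at most $R^{-1/3}$. We obtain the bound $CRn^{-c}+CR^{-1/3}$, and take $R=n^{c/2}$.
\end{proof}

We apply this to the derivatives of $X_\omega(s)$. Fix a compact interval $J_0\subset J$ and an integer $k\geq1$, and let
\[
\PP=\{(j,i):1\leq j\leq r,\ 0\leq i\leq k\},\qquad U_{(j,i)}=\pi_j\,\partial_s^iX_\omega(s).
\]
The series defining $X_\omega$ converges uniformly in a complex neighbourhood of any compact subinterval of $J$. So each derivative is bounded on that subinterval, uniformly in $\omega$ and $n$. The quantities $h$ and $\Gamma_p$ now depend on $s$ as well. For $i<k$, the \emph{gap} of a profile $b$ at $(j,i)$ is $b_{j,i}-b_{j,i+1}$. We write $e_p$ for the coordinate vectors of $\R^\PP$, and put
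\[
L=n^{5/6}.
\]

If the derivative of a block is undetermined, then a small change of $s$ smears out the block itself. The next proposition makes this precise. It says that for most $s$, a block is evenly spread in every direction in which its derivative is undetermined.

\begin{prop}\label{prop:dichotomy}
Let $p=(j,i)$ and $q=(j,i+1)$. Suppose that $b_{l,k}\leq-L$ for all $l$, and that the gap of $b$ at $p$ is at least $3L$ and exceeds every other gap by at least $3L$. Then
\[
\int_{J_0}\ \avg_{x,y\in[0,L]}\tr\bigl((\Id-\Gamma_p)\Gamma_q\bigr)(b+xe_p+ye_q)\,ds\leq Cn^{-c},
\]
where the constants do not depend on $b$.
\end{prop}

\begin{proof}
Put $b'=b+xe_p+ye_q$ and $\rho=e^{b_q'-b_p'}\leq e^{-L}$. The gap of $b'$ at $p$ exceeds all its other gaps by at least $L$. Extend $b'$ by $b'_{l,k+2}=b'_{l,k+1}=b'_{l,k}$, and extend the vector $u$ by the corresponding rescaled derivatives of orders $k+1$ and $k+2$. The new blocks are not observed, but they are bounded because $b'_{l,k}\leq0$. Let $\Pi$ be the projection onto the observed blocks.

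Let $\Theta$ be the matrix whose only non-zero blocks are
\[
\Theta_{(l,i'),(l,i'+1)}=\rho\exp(b'_{l,i'}-b'_{l,i'+1})\,\Id .
\]
By Taylor's formula, $\Pi u(s+\rho\tau)=\Pi e^{\tau\Theta}u(s)+O(\tau^3)$ as $\tau\to0$. The mutual information is a smooth function of the $m^n$ values of $\Pi u$. Hence $\rho^2\partial_s^2h(b')=\iota''(0)$, with $M(\tau)=\Pi e^{\tau\Theta}$ in \eqref{eq:immse}.

We have $\Theta=\Theta_0+O(e^{-L})$, where $\Theta_0$ has the single non-zero block $\Id$, in position $(p,q)$. So at $\tau=0$,
\[
G'=\Theta_0+\Theta_0^T+O(e^{-L}),\qquad G''=2\Theta_0^T\Theta_0+O(e^{-L}),
\]
and \eqref{eq:immse} becomes
\begin{equation}\label{eq:shear}
\rho^2\partial_s^2h=\tr\Gamma_q-\E\tr(\Sigma_{pp}\Sigma_{qq})-\E\tr(\Sigma_{pq}^2)+O(e^{-L}).
\end{equation}

Multiply \eqref{eq:shear} by a fixed smooth function $\varphi\geq0$ with compact support in $J$ and equal to $1$ on $J_0$, and integrate over $s$. Since $0\leq h\leq n\log m$, two integrations by parts show that the left side contributes $O(n\rho^2)$. By \eqref{eq:derivatives} we have $|\E\tr(\Sigma_{pq}^2)|\leq\mu_{pq}=-\partial_q\tr\Gamma_p$, whose average over $y$ is at most $d/L$. The integrand in the proposition is non-negative. It is therefore enough to show that for every $s$,
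\begin{equation}\label{eq:factor}
\avg_{x,y}\bigl|\E\tr(\Sigma_{pp}\Sigma_{qq})-\tr(\Gamma_p\Gamma_q)\bigr|\leq Cn^{-c}.
\end{equation}

Divide the range of $x$ into intervals with lengths between $n^{2/3}$ and $2n^{2/3}$. We work on one of them, with left endpoint $x_0$. Let $Z=(Y_{p'})_{p'\neq p}$, and let $\tilde Z$ be a second observation of the same blocks at the same scales. Let $\tilde Y_p$ be a second observation of $U_p$, with exponent $b_p+x_0$. All the noises are independent. Put
\[
\Sigma'=\Cov(u_p\mid Y_p,\tilde Z),\qquad\Sigma''=\Cov(u_q\mid\tilde Y_p,Z).
\]

For fixed $y$, compare both $\Sigma_{pp}$ and $\Sigma'$ with $\Cov(u_p\mid Y_p,Z,\tilde Z)$. By \eqref{eq:secondlook} the added information is $O(1)$ in each case. So Lemma \ref{lem:stable} gives
\[
\avg_x\|\Sigma_{pp}-\Sigma'\|_{L^2}\leq Cn^{-c}.
\]
For fixed $x$, compare both $\Sigma_{qq}$ and $\Sigma''$ with $\Cov(u_q\mid Y_p,\tilde Y_p,Z)$. This time the added information is $O(n^{2/3})$, and $y$ ranges over an interval of length $n^{5/6}$. Lemma \ref{lem:stable}, applied to the block $q$, gives
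\[
\avg_y\|\Sigma_{qq}-\Sigma''\|_{L^2}\leq Cn^{-c}.
\]
We may thus replace $\Sigma_{pp}\Sigma_{qq}$ by $\Sigma'\Sigma''$ in \eqref{eq:factor}.

The matrices $\Sigma'$ and $\Sigma''$ are independent given $\omega$, and $(\omega,\Sigma')$ has the same law as $(\omega,\Sigma_{pp})$. Hence
\[
\E\tr(\Sigma'\Sigma'')=\E\tr(\Sigma_{pp}\,\Xi),\qquad\text{where }\Xi=\E[\Sigma''\mid\omega].
\]
The matrix $\Xi$ is a function of $\omega$ which is bounded in $L^2$ and does not depend on $x$. By Lemma \ref{lem:decorrelation}, applied to its entries, the last expectation is within $Cn^{-c}$ of $\tr(\Gamma_p\,\E\Xi)$ on average over $x$. Finally $\E\Xi=\E\Sigma''$ is within $Cn^{-c}$ of $\Gamma_q$ on average over $y$. This proves \eqref{eq:factor}.
\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:entropy}

For $a\in\R^r$, let $h^0(a)$ and $\Gamma_j^0(a)$ be the quantities $h$ and $\Gamma_{(j,0)}$ obtained when only the blocks $\pi_jX_\omega(s)$ are observed, with exponents $a_j$. Our aim is a lower bound for $h^0(nt)$.

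The plan is as follows. Suppose that at some scale $X_\omega(s)$ is not evenly spread in any direction. By Proposition \ref{prop:dichotomy} its derivatives then carry almost no further information, whereas by (A1) they reveal many digits. So $h^0$ is large at that scale. A maximum principle will provide a suitable scale.

Fix a compact interval $J_0\subset J$, an integer $T\geq1$, and rational numbers $\eta,\varepsilon\in(0,\frac14)$. We use the profiles
\[
b(a,g)_{j,i}=a_j-ig,\qquad a\in[-Tn,Tn]^r,\quad g\in[\eta n,2Tn].
\]
Averages and integrals over $a$ and $g$ refer to these ranges.

\begin{lemma}\label{lem:base}
There is an integer $k_0$, depending only on the family and $J_0$, such that for $k\geq k_0$, all $s\in J_0$ and all $a$,
\[
h(b(a,\eta n))\geq\min\Bigl\{n,\ \max_j\frac{a_j-(k_0+1)\eta n}{\ell_j(s)}\Bigr\}\log m-C.
\]
\end{lemma}

\begin{proof}
There are $k_0$ and $c_0>0$ such that
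\[
\max_{i\leq k_0}|\pi_j\partial_s^i(X_\omega-X_\kappa)(s)|\geq c_0
\]
for all $j$, all $s\in J_0$, and all $\omega,\kappa\in\D^\N$ with $\omega_1\neq\kappa_1$. Otherwise compactness would give such a function with a zero of infinite order, contrary to (A1). Since $v_0=0$, the bound also holds for finite words.

Let $n_1$ be the integer part of the minimum in the statement, and let $j$ attain the maximum. We may assume that $n_1\geq1$. Suppose that $\omega,\kappa\in\D^n$ first differ in position $l+1\leq n_1$. The bound above applies to $A^{-l}(X_\omega-X_\kappa)$. On $E_j$, the first $k_0$ derivatives of $A^{-l}$ are $O(n^{k_0}\lambda_j^{-l})$. By Leibniz' rule there is thus an $i\leq k_0$ with
\[
e^{a_j-i\eta n}\,|\pi_j\partial_s^i(X_\omega-X_\kappa)(s)|\geq cn^{-k_0}e^{a_j-k_0\eta n-l\ell_j}\geq cn^{-k_0}e^{\eta n}.
\]
So the value of $u$ nearest to $Y$ identifies the first $n_1$ digits, except with exponentially small probability. Fano's inequality completes the proof.
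\end{proof}

We fix $k\geq\max\{k_0,2T/\eta\}$. Note that $k$ does not depend on $\varepsilon$.

All gaps of $b(a,g)$ are equal, so the profile must be perturbed before Proposition \ref{prop:dichotomy} applies. To control the effect, put $R=5kL$ and
\[
\Gamma_p^\pm(a,g)=\avg_{x\in[0,L]}\Gamma_p\bigl(b(a,g)+xe_p\mp R(\one-e_p)\bigr).
\]
By monotonicity, $\Gamma_p^-\leq\Gamma_p^+$. We shall twice use the elementary identity
\begin{equation}\label{eq:laplace}
\frac12\sum_{p\neq q}(-M_{pq})(w_p-w_q)^2=\langle w,Mw\rangle-\sum_pw_p^2\,(M\one)_p,
\end{equation}
which holds for every symmetric matrix $M$ and every vector $w$.

\begin{lemma}\label{lem:product}
For all $s\in J_0$ and $p\in\PP$ we have $\avg_{a,g}\tr(\Gamma_p^+-\Gamma_p^-)\leq CL/n$.
\end{lemma}

\begin{proof}
Let $\chi\geq0$ be smooth with compact support, and equal to $1$ on $[-T,T]^r\times[\eta,2T]$. Let $M$ be the Hessian, at any point, of the function
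\[
z\mapsto n^{-r-1}\int_{\R^{r+1}}h(b(a,g)+z)\,\chi(a/n,g/n)\,da\,dg .
\]
The first derivatives of $h$ are bounded. So integration by parts gives $Mw=O(1/n)$ for every fixed $w$ in the range of the linear map $(a,g)\mapsto b(a,g)$. This range contains $\one$, and also the vector $w_{j,i}=(k+1)j-i$, whose entries are distinct integers. The off-diagonal entries of $M$ are non-positive by \eqref{eq:derivatives}, so \eqref{eq:laplace} shows that they are $O(1/n)$. Hence
\[
\avg_{a,g}\mu_{pq}(b(a,g)+z)\leq C/n\qquad(p\neq q),
\]
uniformly in $z$. Sum over $q\neq p$, integrate along the segment from $xe_p-R(\one-e_p)$ to $xe_p+R(\one-e_p)$, and average over $x$.
\end{proof}

We measure the failure of $X_\omega(s)$ to be evenly spread along $E_j$, near the scale $a$, by
\[
\Phi_j(a)=\avg_{\tau\in[0,\varepsilon n],\ w\in[0,L]^r}\bigl(\Id-\Gamma_j^0(a+\tau\one+w)\bigr).
\]

\begin{prop}\label{prop:global}
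There are functions $\mathcal E_n(s,a)\geq0$ with
\[
\int_{J_0}\avg_a\mathcal E_n(s,a)\,ds\leq Cn^{-c}
\]
and the following property. If $0<\delta\leq1$ and $\Phi_j(a)\geq\delta\,\Id$ for all $j$, then
\[
h^0(a)\geq h(b(a,\eta n))-d^2k^2\varepsilon n-\delta^{-1}\mathcal E_n(s,a)\,n.
\]
\end{prop}

\begin{proof}
Call a non-negative function of $(s,a,g)$ \emph{negligible} if its integral over $J_0$ has average $O(n^{-c})$ over $(a,g)$. For $p=(j,i)$ and $q=(j,i+1)$, define $z\in\R^\PP$ by
\[
z_{l,i'}=\begin{cases}4L(i'-i-1)&\text{if }l=j\text{ and }i'>i,\\4L(i'-i)&\text{otherwise.}\end{cases}
\]
Then $z_p=z_q=0$. The profile $b(a,g)+z$ has gap $g$ at $p$ and gap $g-4L$ elsewhere, and its coordinates of order $k$ are less than $-L$. So Proposition \ref{prop:dichotomy} applies to it. The trace of a product of two non-negative matrices is increasing in each factor. By monotonicity it follows that $\tr((\Id-\Gamma_p^+)\Gamma_q^-)$ is negligible. Since $\tr(\Gamma_p^+\Gamma_q^-)\leq\tr\Gamma_p^+$, Lemma \ref{lem:product} gives
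\begin{equation}\label{eq:chain}
\tr\Gamma_{(j,i+1)}^+\leq\tr\Gamma_{(j,i)}^++\text{negligible}.
\end{equation}

Next take $i=0$, so that $q=(j,1)$. Let $e^0=\sum_le_{(l,0)}$. For $\tau\in[0,\varepsilon n]$ and $w_l\in[0,L]$, Proposition \ref{prop:dichotomy} also applies to
\[
b(a,g)+z+\tau e^0+\sum_{l\neq j}w_le_{(l,0)}.
\]
We average over $\tau$ and the $w_l$, and let $x$ play the role of $w_j$. By monotonicity, $\Gamma_p$ is at most $\Gamma_j^0$ evaluated at the coordinates of order zero. We conclude that $\tr(\Phi_j(a)\Gamma_q^*)$ is negligible, where
\[
\Gamma_q^*=\avg_{y\in[0,L]}\Gamma_q\bigl(b(a,g)+ye_q+R(\one-e_q)+\varepsilon ne^0\bigr)\leq\Gamma_q^-.
\]

The coordinates of order zero do not depend on $g$. So for any fixed $z'\in\R^\PP$,
\[
\frac{d}{dg}\tr\Gamma_{(l,0)}(b(a,g)+z')=\sum_{l',\ i'\geq1}i'\mu_{(l,0),(l',i')}\geq\mu_{(l,0),q},
\]
and hence $\int\sum_l\mu_{(l,0),q}(b(a,g)+z')\,dg\leq d$. Integrating in the direction $e^0$, we get for all $s$ and $a$ that
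\begin{equation}\label{eq:levelzero}
\int\tr(\Gamma_q^--\Gamma_q^*)\,dg\leq d\varepsilon n.
\end{equation}

Now suppose that $\Phi_j(a)\geq\delta\,\Id$ for all $j$. Then $\tr\Gamma_q^*\leq\delta^{-1}\tr(\Phi_j(a)\Gamma_q^*)$. Together with \eqref{eq:levelzero}, Lemma \ref{lem:product} and \eqref{eq:chain}, this gives
\begin{equation}\label{eq:alljets}
\int\tr\Gamma^+_{(j,i)}\,dg\leq d\varepsilon n+\delta^{-1}\int f_n(s,a,g)\,dg\qquad(1\leq i\leq k),
\end{equation}
where $f_n$ is negligible and does not depend on $\delta$.

Let $\bar h(b)$ be the average of $h$ over $b+[0,L]^\PP$. Then $|\bar h-h|\leq CL$, and $\partial_p\bar h(b(a,g))\leq\tr\Gamma_p^+$ by monotonicity. Therefore
\[
h(b(a,\eta n))-h(b(a,2Tn))\leq CL+\sum_{j,i}i\int\tr\Gamma^+_{(j,i)}\,dg.
\]
When $g=2Tn$, the blocks $u_{(j,i)}$ with $i\geq1$ are exponentially small, so $h(b(a,2Tn))\leq h^0(a)+1$. By \eqref{eq:alljets}, the proposition holds with $\mathcal E_n=Cn^{-1}(L+\int f_n\,dg)$.
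\end{proof}

To use Proposition \ref{prop:global} we need a scale at which $X_\omega(s)$ fails to be evenly spread in all directions at once. This is where (A2) and (A3) enter. Put $\ell=(\ell_1,\dots,\ell_r)$ and
\[
\mathcal H(a)=\avg_{\tau\in[0,\varepsilon n],\ \sigma\in[0,1]}h^0(a+\tau\one+\sigma\ell).
\]

\begin{lemma}\label{lem:regular}
Fix $s$ such that the digits are distinct, the numbers $\ell_j$ are distinct, and the irreducibility in (A3) holds. Then each $\partial_j\mathcal H$ is Lipschitz with constant $C/n$, where $C$ may depend on $s$ and $\varepsilon$. Moreover, uniformly in $a\in\R^r$,
\[
\Phi_j(a)=\bigl(1-d_j^{-1}\partial_j\mathcal H(a)\bigr)\Id+o(1)\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
Let $B_j(a)=\avg_\tau\Gamma_j^0(a+\tau\one)$ and $D_j(a)=\avg_\sigma B_j(a+\sigma\ell)$, so that $\partial_j\mathcal H=\tr D_j$.

Consider words of length $n+1$, and condition on one digit $\omega_l$. This lowers each $\Gamma_j^0(a+\tau\one)$ by a non-negative matrix, and the traces of these matrices add up to $\frac{d}{d\tau}I(\omega_l;Y)$. So the averages over $\tau$ change by at most $\log m/(\varepsilon n)$. Conditioning on the last digit gives the average $B_j(a)$. Conditioning on the first digit leaves a translate of $A$ times a level $n$ sum, and gives $O_jB_j(a-\ell)O_j^T$. Hence
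\begin{equation}\label{eq:shift}
B_j(a)=O_jB_j(a-\ell)O_j^T+O(1/n).
\end{equation}

Let $M$ be the Hessian of $\mathcal H$. Because of the average over $\tau$, the derivative of $D_j$ in the direction $\one$ is $O(1/n)$. In particular $M\one=O(1/n)$. By \eqref{eq:shift},
\[
(M\ell)_j=\tr B_j(a+\ell)-\tr B_j(a)=O(1/n).
\]
The off-diagonal entries of $M$ are non-positive and the $\ell_j$ are distinct. So \eqref{eq:laplace}, with $w=\ell$, shows that these entries are $O(1/n)$. For $l\neq j$ the matrix $-\partial_lD_j$ is non-negative with trace $-M_{jl}$, and hence it is $O(1/n)$. Together with the derivative along $\one$, this shows that $D_j$ is Lipschitz with constant $C/n$.

By \eqref{eq:shift} we now have $D_j(a)=O_jD_j(a)O_j^T+O(1/n)$. A symmetry preserves the law of $X_\omega(s)$ up to translation, so it commutes with $D_j(a)$. Thus any limit of matrices $D_j(a_n)$, as $n\to\infty$, is a symmetric matrix whose eigenspaces are invariant under $O_j$ and all symmetries. By irreducibility it is scalar. Hence $D_j=d_j^{-1}(\partial_j\mathcal H)\,\Id+o(1)$ uniformly. Finally,
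\begin{align*}
\Id-\Phi_j(a)=\avg_{w\in[0,L]^r}B_j(a+w)&=\avg_{w\in[0,L]^r}D_j(a+w)+O(1/L)\\
&=D_j(a)+O(L/n).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $0\leq u\leq1$. Once the first $\lceil un\rceil$ digits are fixed, $\pi_jX_\omega$ is confined to a ball of radius $Ce^{-un\ell_j}$. It follows that
\begin{equation}\label{eq:cells}
F_{s,n}\text{ meets at most }Ce^{n\Lambda_s(t)}\text{ cells},
\end{equation}
which gives the upper bound. Given its cell, the rescaled vector $(e^{nt_j}\pi_jX_\omega)_j$ lies in a set of bounded diameter. So $h^0(nt)\leq H_n(s,t)+C$, and it remains to bound $h^0(nt)$ from below.

For fixed $a$, the quantity $h^0(a)$ is non-decreasing in $n$, as one sees by conditioning on the last digit. It is also $d$-Lipschitz in $a$ for the maximum norm. We may therefore restrict $n$ to the sequence $\lfloor e^{\sqrt N}\rfloor$, $N\in\N$, whose consecutive ratios tend to $1$. Along this sequence $\sum n^{-c}<\infty$ for every $c>0$. So for almost every $s\in J_0$ we have
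\begin{equation}\label{eq:good}
\avg_a\mathcal E_n(s,a)\to0
\end{equation}
for each of the countably many choices of $T$, $\eta$ and $\varepsilon$. Fix such an $s$ which also satisfies the assumptions of Lemma \ref{lem:regular}. By admissibility this excludes only a further null set.

Given $t$, take $T\geq1+\max_jt_j$ and $\theta\in(0,1)$. Let $a^*$ be a point at which
\[
\theta V(a)-\mathcal H(a)
\]
attains its maximum on $\prod_j[-3\varepsilon n,t_jn]$. We claim that $\partial_j\mathcal H(a^*)\leq\theta d_j$ for all $j$. If $a_j^*>-3\varepsilon n$, this holds because we are free to decrease $a_j$. If $a_j^*=-3\varepsilon n$, then the $j$-th rescaled block is exponentially small throughout the average defining $\mathcal H$, and $\partial_j\mathcal H(a^*)=o(1)$.

By Lemma \ref{lem:regular} there is a $c_1\in(0,\varepsilon)$, independent of $n$, such that $\Phi_j(a)\geq\frac12(1-\theta)\Id$ for all $j$ whenever $|a-a^*|\leq c_1n$. This ball occupies a fixed proportion of $[-Tn,Tn]^r$. By \eqref{eq:good} it contains a point $a$ with $\mathcal E_n(s,a)=o(1)$. We apply Proposition \ref{prop:global} and Lemma \ref{lem:base} at this point. With $u=\max_j(a_j^*)^+/(n\ell_j)$, we obtain
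\[
h^0(a^*)\geq n\min\{1,u\}\log m-C_1\eta n-C_2\varepsilon n-o(n).
\]
Here $C_1$ does not depend on $\eta$ or $\varepsilon$, and $C_2$ does not depend on $\varepsilon$.

By the choice of $a^*$ we have $\mathcal H(nt)\geq\mathcal H(a^*)+\theta V(nt-a^*)$. Also $|\mathcal H-h^0|\leq d\varepsilon n+C$, and $nt_j-a_j^*\geq n(t_j-u\ell_j)^+$. Therefore
\begin{align*}
\frac{h^0(nt)}n&\geq\min\{1,u\}\log m+\theta\sum_jd_j(t_j-u\ell_j)^+-C_1\eta-(C_2+2d)\varepsilon-o(1)\\
&\geq\theta\Lambda_s(t)-C_1\eta-(C_2+2d)\varepsilon-o(1).
\end{align*}
Let $n\to\infty$, then $\varepsilon\to0$, then $\eta\to0$, and then $\theta\to1$. Since $J$ is a countable union of intervals $J_0$, the theorem follows.
\end{proof}

\section{Covering arguments and lower bounds}\label{sec:dioph}

In this section we prove Theorem \ref{thm:main}. Fix $s$ for which the conclusion of Theorem \ref{thm:entropy} holds and $m|\det A(s)|>1$. We drop $s$ from the notation. Recall that now $\Lambda(t)=\min\{\log m,V(t)\}$.

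Taking $t_j=(\log m)/d$ for all $j$, we see that $F_n$ meets $m^{n-o(n)}$ cubes of a grid of side $m^{-n/d}$. This gives part (1). Part (2) follows from the natural cover of $W(\alpha)$, because $\sum_nm^nm^{-\alpha\beta n/d}<\infty$ for $\beta>d/\alpha$.

For the lower bounds we construct measures on the sets $F_N$. A \emph{box} with radii $\rho_j$ is a product of balls of radii $\rho_j$ in the spaces $E_j$.

\begin{lemma}\label{lem:spread}
For $\varepsilon>0$ and all large $n$ there is a probability measure $\nu_n$ on $F_n$ such that every box $B$ with radii $\rho_j$ satisfies
\[
\nu_n(B)\leq e^{\varepsilon n}\max\Bigl\{m^{-n},\ \prod_j\min\{1,\rho_j\}^{d_j}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and $\delta>0$. Call a cell heavy if it contains $X_\omega$ with probability greater than $e^{-n(\Lambda(t)-\delta)}$. If the heavy cells have total probability $p_n$, then \eqref{eq:cells} gives $H_n(t)\leq n(\Lambda(t)-\delta p_n)+C$. By Theorem \ref{thm:entropy}, $p_n\to0$.

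Let $\nu_n$ be the law of $X_\omega$, conditioned to avoid the heavy cells for every $t$ in a finite $\delta$-dense subset of $[0,\log m]^r$. Given a box $B$, define $t$ by $e^{-nt_j}=\max\{m^{-n},\min\{1,\rho_j\}\}$. The maximum in the statement is then $e^{-n\Lambda(t)}$. The set $B\cap K$ is covered by $Ce^{d\delta n}$ cells belonging to a nearby point of the finite subset. Hence $\nu_n(B)\leq Ce^{(2d+1)\delta n}e^{-n\Lambda(t)}$, and we take $\delta$ small.
\end{proof}

The factor $e^{\varepsilon n}$ is harmful only at coarse scales. We remove it by adding a short, well distributed prefix.

\begin{lemma}\label{lem:frostman}
Let $\alpha\geq1$, $0<\beta<\gamma\leq d$ and $\kappa>0$ satisfy $\alpha\beta/d<1-\kappa$. Put $p=\lfloor\kappa N\rfloor$. Suppose that $\vartheta_N$ are measures on $F_p$ such that
\begin{equation}\label{eq:prefix}
\vartheta_N(B)\leq C_0\prod_j\rho_j^{\gamma d_j/d}
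\end{equation}
for all boxes $B$ with radii $\rho_j\geq\lambda_j^p$. Then for large $N$ there is a probability measure $\nu$ on $F_{N-p}$ such that the measure $\zeta_N=\vartheta_N*(A^p\nu)$ on $F_N$ satisfies
\[
\zeta_N(B(x,\rho))\leq CC_0\rho^\gamma+o(1)\rho^\beta\qquad(N\to\infty),
\]
uniformly in $x$ and in $\rho\geq m^{-\alpha N/d}$.
\end{lemma}

\begin{proof}
Let $\nu=\nu_{N-p}$ be given by Lemma \ref{lem:spread}, with $\varepsilon$ to be chosen. Suppose that $y+A^py'\in B(x,\rho)$, where $y'\in K$. Then $y$ lies in the box with centre $x$ and radii $C\max\{\rho,\lambda_j^p\}$. If $\rho\geq\max_j\lambda_j^p$, this already gives the bound $CC_0\rho^\gamma$.

For smaller $\rho$ we also use that, given $y$, the point $y'$ lies in a box with radii $\rho\lambda_j^{-p}$. Multiplying the two estimates and using $\gamma\leq d$, we get
\[
\zeta_N(B(x,\rho))\leq CC_0e^{\varepsilon N}\max\{m^{-(1-\kappa)N},\rho^\gamma\}.
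\]
For $m^{-\alpha N/d}\leq\rho\leq\max_j\lambda_j^p$, both terms in the maximum are at most $Ce^{-cN}\rho^\beta$, where $c$ does not depend on $\varepsilon$. We take $\varepsilon<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $U_N$ be the open $r_N$-neighbourhood of $F_N$, where $r_N=m^{-\alpha N/d}$. Then $W(\alpha)\cup(\R^d\setminus K)$ is the intersection over $N_0$ of the open sets
\[
E=(\R^d\setminus K)\cup\bigcup_{N\geq N_0}U_N.
\]
It is enough to verify \eqref{eq:falconer} for each such $E$ and each $\beta<d/\alpha$.

If $\Leb(Q\setminus K)\geq\frac12|Q|^d$, then \eqref{eq:falconer} follows by comparison with Lebesgue measure. Otherwise choose a compact subset $K'$ of $K$ in the interior of $Q$, with $\Leb(K')\geq\frac14|Q|^d$. Take $\kappa$ and $p$ as in Lemma \ref{lem:frostman}. For $x\in K'$, let $w(x)$ be the lexicographically first word in $\D^p$ with $x\in X_{w(x)}+A^pK$. Let $\vartheta_N$ be the image of Lebesgue measure on $K'$ under $x\mapsto X_{w(x)}$. Since $|\pi_j(x-X_{w(x)})|\leq C\lambda_j^p$, condition \eqref{eq:prefix} holds with $\gamma=d$ and with $C_0$ independent of $Q$.

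Convolve $\zeta_N$ with the uniform probability measure on $B(0,r_N/2)$. For large $N$ the resulting measure is carried by $U_N\cap Q$, and its mass is at least $\frac14|Q|^d$. By Lemma \ref{lem:frostman} its density is at most $C+o(1)r_N^{\beta-d}$. So it gives mass at most $C\rho^d+o(1)\rho^\beta$ to balls of every radius $\rho>0$. If $N$ is large in terms of $Q$, each dyadic cube $Q'\subseteq Q$ thus has mass at most $C|Q|^{d-\beta}|Q'|^\beta$. Summing over a cover of $E\cap Q$ gives \eqref{eq:falconer}, with a constant independent of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
Here all the $\lambda_j$ have a common value $\lambda>m^{-1/d}$. Let $\beta<d/\alpha$. Choose $\alpha'>\alpha$ with $\beta<d/\alpha'$, and choose $\gamma\in(\beta,d)$.

By Theorem \ref{thm:entropy} with $t=\ell$, the set $F_q$ meets $\lambda^{-dq+o(q)}$ grid cubes of side $\lambda^q$. So for some $q$ there is a collection of at least $\lambda^{-\gamma q}$ words $w\in\D^q$ for which the sets $X_w+A^qK$ are disjoint. Concatenate $\lfloor p/q\rfloor$ independent uniformly chosen words from this collection, and pad with zeros up to length $p$. By disjointness, the law of the corresponding sum satisfies \eqref{eq:prefix}. Lemma \ref{lem:frostman}, applied with $\alpha'$, now gives probability measures $\zeta_N$ on $F_N$ such that
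\begin{equation}\label{eq:zeta}
\zeta_N(B(x,\rho))\leq C\rho^\beta\qquad\text{for }\rho\geq m^{-\alpha'N/d}.
\end{equation}

Choose a rapidly increasing sequence $N_i$. Let $M_i$ be the largest integer with $\lambda^{M_i}\geq m^{-\alpha'N_i/d}$, and note that $M_i\geq N_i$. Put $S_0=0$ and $S_i=M_1+\dots+M_i$. Let $x_i$ be independent random points with laws $\zeta_{N_i}$, and put
\[
x=\sum_{i\geq1}A^{S_{i-1}}x_i .
\]
Since $v_0=0$, the $i$-th partial sum belongs to $F_{S_{i-1}+N_i}$. Its distance from $x$ is at most $C\lambda^{S_i}\leq Cm^{-\alpha'N_i/d}$. This is less than $m^{-\alpha(S_{i-1}+N_i)/d}$ if $N_i$ is large enough in terms of $S_{i-1}$. Hence $x\in W(\alpha)$.

Let $\lambda^{S_i}\leq\rho<\lambda^{S_{i-1}}$, and suppose that $x\in B(y,\rho)$. Given $x_1,\dots,x_{l-1}$, the point $x_l$ must then lie in a ball of radius $C\lambda^{M_l}$ if $l<i$, and of radius $C\rho\lambda^{-S_{i-1}}$ if $l=i$. By \eqref{eq:zeta},
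\[
\mathbb P\bigl(x\in B(y,\rho)\bigr)\leq C^i\rho^\beta .
\]
Since $S_{i-1}/i\to\infty$, the right side is $\rho^{\beta-o(1)}$ as $\rho\to0$. The mass distribution principle gives $\dimH W(\alpha)\geq\beta$, and we let $\beta\to d/\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baker1} S. Baker, \emph{Approximation properties of $\beta$-expansions}, Acta Arith. 168 (2015), 269--287.

\bibitem{baker2} S. Baker, \emph{Overlapping iterated function systems from the perspective of metric number theory}, Mem. Amer. Math. Soc. 287 (2023); arXiv:1901.07875.

\bibitem{bh} T. B\'enard and W. He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, preprint, 2024.

\bibitem{bugeaud} Y. Bugeaud, \emph{Intersective sets and Diophantine approximation}, Michigan Math. J. 52 (2004), 667--682.

\bibitem{ek} M. Einsiedler and A. Katok, \emph{Invariant measures on $G/\Gamma$ for split simple Lie groups}, Comm. Pure Appl. Math. 56 (2003), 1184--1221.

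\bibitem{falconer} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) 49 (1994), 267--280.

\bibitem{ggw} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. 12 (2024).

\bibitem{garsia} A. M. Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. 102 (1962), 409--432.

\bibitem{hs} K. G. Hare and N. Sidorov, \emph{Multidimensional self-affine sets: non-empty interior and the set of uniqueness}, Studia Math. 229 (2015); arXiv:1506.08714.

\bibitem{hochman1} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) 180 (2014), 773--822.

\bibitem{hochman2} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$}, arXiv:1503.09043.

\bibitem{jarnik} V. Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931), 505--543.

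\bibitem{kov} A. K\"aenm\"aki, T. Orponen and L. Venieri, \emph{A Marstrand-type restricted projection theorem in $\R^3$}, arXiv:1708.04859.

\bibitem{kk1} S. Kittle and C. Kogler, \emph{On absolute continuity of inhomogeneous and contracting on average self-similar measures}, preprint, 2024.

\bibitem{kk2} S. Kittle and C. Kogler, \emph{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511.

\bibitem{km} D. Y. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) 148 (1998), 339--360.

\bibitem{marton} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986), 445--446.

\bibitem{openai} OpenAI, \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint, 2026.

\bibitem{pv} D. P. Palomar and S. Verd\'u, \emph{Gradient of mutual information in linear vector Gaussian channels}, IEEE Trans. Inform. Theory 52 (2006), 141--154.

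\bibitem{pp} M. Payar\'o and D. P. Palomar, \emph{Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels}, IEEE Trans. Inform. Theory 55 (2009), 3613--3628; arXiv:0903.1945.

\bibitem{pr1} T. Persson and H. W. J. Reeve, \emph{On the Diophantine properties of $\lambda$-expansions}, Mathematika 59 (2013); arXiv:1202.4904.

\bibitem{pr2} T. Persson and H. W. J. Reeve, \emph{A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation}, Proc. Edinb. Math. Soc. (2) 58 (2015); arXiv:1302.0954.

\bibitem{rapaport} A. Rapaport, \emph{The exact overlaps conjecture for diagonal self-affine sets}, arXiv:2612.02048.

\bibitem{solomyak} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. (2) 142 (1995), 611--625.

\bibitem{zahl} J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, preprint, 2023.

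\end{thebibliography}

\end{document}
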